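\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimP}{dim_P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bt}{\mathbf{t}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Multiple points by scaling]{Multiple points of operator semistable L\'evy processes: a direct proof by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60G51, 60G17, 60G18, 28A78}
\keywords{Multiple points, Hausdorff dimension, packing dimension, operator semistable process}

\begin{document}

\begin{abstract}
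We give a short, self-contained proof of the formula of Luks and Xiao for the Hausdorff dimension of the $k$-multiple points of a symmetric operator semistable L\'evy process. The proof uses scaling, the Markov property and H\"older's inequality, and treats all $k\geq2$ and all exponents at once. It also gives the packing dimension. Finally, we show that there are no $k$-multiple points in the critical case, which corrects a boundary case of their existence criterion.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sec1}

The study of self-intersections of random paths began with the work of Dvoretzky, Erd\H{o}s, Kakutani and Taylor on Brownian motion \cite{DEK,DEKT}. For stable and more general L\'evy processes see \cite{Fr,Ha,He,KX,LRS,Sh,T}. Let $X=\{X(t),t\geq0\}$ be a L\'evy process in $\RR^d$ with c\`adl\`ag paths. For an integer $k\geq2$, its set of {\it $k$-multiple points} is
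$$
M_k=\{x\in\RR^d: X(t_1)=\dots=X(t_k)=x\ \text{ for some }\ 0\leq t_1<\dots<t_k\}.
$$
The process is {\it symmetric} if $-X$ has the same law as $X$. As in \cite{LX20}, we call it {\it operator semistable} if the law of $X(1)$ is full (not carried by a hyperplane) and, for some number $c>1$ and some real $d\times d$ matrix $B$,
\begin{equation}\label{eq:scaling}
X(c)\ \text{ has the same law as }\ c^BX(1).
\end{equation}
The matrix $B$ is an {\it exponent} of $X$. A general reference is \cite{MS}.

Let $a_1\leq\dots\leq a_d$ be the real parts of the eigenvalues of $B$, listed with multiplicity. They satisfy $a_j\geq1/2$ by \cite[Theorem 7.1.10]{MS}. Put
$$
\alpha_j=1/a_j,\qquad H_j=a_1+\dots+a_j,\qquad H=H_d=\tr B,\qquad s=k-(k-1)H.
$$
We write $\dimH$ and $\dimP$ for Hausdorff and packing dimension, and give the empty set dimension $0$.

\begin{theorem}\label{th:dim}
Let $X$ be a symmetric operator semistable L\'evy process in $\RR^d$, $d\geq2$, let $k\geq2$, and set
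$$
\Delta=\min_{1\leq j\leq d}\left\{j+\alpha_j(s-H_j)\right\}.
$$
If $\Delta\geq0$, then $\dimH M_k=\dimP M_k=\Delta$ a.s. If $\Delta<0$, then $M_k=\emptyset$ a.s.
\end{theorem}

For $d=2$ we have
$$
\Delta=\min\left\{\alpha_1\left(k-(k-1)(\alpha_1^{-1}+\alpha_2^{-1})\right),\ 2-k\alpha_2\left(\alpha_1^{-1}+\alpha_2^{-1}-1\right)\right\},
$$
so Theorem~\ref{th:dim} contains the main theorem of Luks and Xiao \cite[Theorem 1]{LX20}. It also answers their question about the packing dimension. The Hausdorff dimension had been found earlier for diagonal exponents with $1<\alpha_j<2$ by Hendricks \cite{He} and Shieh \cite{Sh}, and for $k=2$ in \cite{LX17,KMX}.

The proof in \cite{LX20} starts from a formula for $\dimH M_k$ in terms of a $2k$-fold Fourier integral \cite{LX17}, which rests on the potential theory of additive L\'evy processes \cite{KX}. Asymptotic bounds for the characteristic exponent \cite{KMX} are inserted, and the integral is estimated by induction on $k$. The induction step splits the domain into sixteen regions, and the base case is a similar computation from \cite{LX17}.

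The proof below needs none of these steps. For the upper bound we tile space by parallelepipeds that scale in the same way as the process, and count the tiles visited $k$ times. For the lower bound we estimate the energy of a measure on $M_k$. There, one application of H\"older's inequality separates the $k$ time variables and leaves only an integral $\int_0^1t^{-\kappa}dt$.

The hitting estimate behind the upper bound also decides when multiple points exist.

\begin{theorem}\label{th:ex}
Under the assumptions of Theorem~\ref{th:dim}:
\begin{itemize}
\item if $k-(k-1)\tr B>0$, then $M_k\neq\emptyset$ a.s.;
\item if $k-(k-1)\tr B\leq0$, then $M_k=\emptyset$ a.s.
\end{itemize}
In particular, $M_3=\emptyset$ a.s.\ when $d\geq3$, and $M_2=\emptyset$ a.s.\ when $d\geq4$.
\end{theorem}

This agrees with \cite[Theorem 2]{LX20} except at one value of the index. When $B$ is similar to a $2\times2$ Jordan block and $\alpha_1=\alpha_2=2(k-1)/k$, $k\geq3$, that theorem asserts that $M_k\neq\emptyset$. The assertion is incorrect, and Remark~\ref{re:critical} locates the error.

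The ingredients of our argument are classical. Covering by means of hitting probabilities goes back to \cite{DEKT,T}, and probabilistic proofs for diagonal exponents are given in \cite{He,Sh}. The random measures we use are approximate self-intersection local times, as in \cite{LRS}. The role of the $k$-th power of the potential density is known from \cite{Ha,KX,LRS}. The passage from parallelepipeds to cubes, and the function $h$ below, come from Falconer's singular value function \cite{F88}. In the critical case we follow the strategy of \cite{DEKT} (see also \cite[Chapter 9]{MP}), using a version of the bound for capacity by covering numbers in \cite[Chapter IV]{Ca}. The contribution of this paper is to combine these ideas so that they require only \eqref{eq:scaling} and the simplest properties of the densities.

Section~\ref{sec2} contains the density bounds and the hitting estimate. Theorem~\ref{th:dim} is proved in Section~\ref{sec3}, and Theorem~\ref{th:ex} in Section~\ref{sec4}.

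\section{Preliminaries}\label{sec2}

We use the strong Markov property of L\'evy processes \cite[Chapter I]{Be} and two standard facts about dimension \cite[Chapters 3 and 4]{F90}. First, if a set is covered by countably many sets of upper box dimension at most $\beta$, then its Hausdorff and packing dimensions are at most $\beta$. Second, a compact set carrying a nonzero finite measure $\mu$ with $\iint\|x-y\|^{-\gamma}\mu(dx)\mu(dy)<\infty$ has Hausdorff dimension at least $\gamma$ (Frostman's criterion). The letter $C$ stands for finite positive constants that may vary from line to line.

An invertible linear change of coordinates does not affect the theorems. We therefore take $B$ in real Jordan form, with diagonal entries $a_1,\dots,a_d$ in this order. The entries of the $i$-th row of $r^B$ are then $O(r^{a_i}(1+|\log r|)^{d-1})$, so for each $\varepsilon>0$,
\begin{equation}\label{eq:rows}
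|(r^Bx)_i|\leq Cr^{a_i-\varepsilon}\|x\|,\qquad 0<r\leq1,\quad 1\leq i\leq d.
\end{equation}
Also $\det r^B=r^H$. Define
$$
h(\beta)=\max_{1\leq j\leq d}\{H_j+(\beta-j)a_j\},\qquad\beta\in\RR.
$$
This function is strictly increasing, vanishes at $0$, and has slope $a_j$ on $[j-1,j]$. The definition of $\Delta$ says that
\begin{equation}\label{eq:h}
h(\Delta)=s.
\end{equation}
Thus $\Delta$ and $s$ have the same sign. For $d\geq2$ we have $H\geq1$, hence $s\leq H=h(d)$ and $\Delta\leq d$.

The first lemma is well known. We include its proof, which is valid for $d=1$ as well.

\begin{lemma}\label{lem:density}
For $t>0$, $X(t)$ has a density $p_t(x)$ that is jointly continuous in $(t,x)$ and satisfies
$$
p_{ct}(c^Bx)=c^{-H}p_t(x),\qquad p_t(x)\leq Ct^{-H},\qquad p_t(0)>0.
$$
\end{lemma}

\begin{proof}
By symmetry, $\EE e^{i\langle\xi,X(t)\rangle}=e^{-t\Psi(\xi)}$ with $\Psi$ continuous and nonnegative. By \eqref{eq:scaling},
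\begin{equation}\label{eq:Psi}
\Psi(c^{B^*}\xi)=c\,\Psi(\xi).
\end{equation}
The zeros of $\Psi$ form a closed subgroup of $\RR^d$. If it contained some $\xi\neq0$, it would contain the points $c^{-nB^*}\xi\to0$. Not being discrete, it would then contain a line, contrary to fullness. So $\Psi$ has a positive minimum $b$ on the shell $D=\{1\leq\|\xi\|\leq\|c^{B^*}\|\}$. The sets $c^{nB^*}D$, $n\in\ZZ$, cover $\RR^d\setminus\{0\}$, and therefore
$$
\int e^{-t\Psi(\xi)}d\xi\leq\vol(D)\sum_{n\in\ZZ}c^{nH}e^{-tbc^n}<\infty.
$$
Fourier inversion gives a jointly continuous density with $p_t(x)\leq p_t(0)$ and $p_t(0)>0$, and \eqref{eq:Psi} gives the scaling relation. Finally, $t^Hp_t(0)$ is continuous and invariant under $t\mapsto ct$, hence bounded.
\end{proof}

By continuity we can fix $\rho>0$ such that
\begin{equation}\label{eq:rho}
p_t(x)\geq\rho\qquad\text{for }t\in[c^{-1},3],\ x\in[-\rho,\rho]^d.
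\end{equation}
For $n\geq0$ let $r_n=c^{-n}$. The {\it $n$-tiles} are the parallelepipeds
$$
r_n^B\left(\rho\ell+[0,\rho)^d\right),\qquad\ell\in\ZZ^d.
$$
They partition $\RR^d$ and have volume $\rho^dr_n^H$. Let $T_n(x)$ be the $n$-tile containing $x$, and let $N_n(A)$ be the number of $n$-tiles that meet a set $A$.

\begin{lemma}\label{lem:hit}
Let $J=[u,v]$ with $0<u<v$. For every compact $A\subset\RR^d$ and every $z\in\RR^d$ there is a measure $\sigma$ on $A$, of total mass $\PP(z+X(J)\text{ meets }A)$, such that
\begin{equation}\label{eq:sigma}
\sum_{n\geq0}r_n^{1-H}\sigma(T_n(x))\leq C\qquad\text{for all }x\in\RR^d.
\end{equation}
In particular,
\begin{equation}\label{eq:hit}
\PP(z+X(J)\text{ meets }A)\leq Cr_n^{H-1}N_n(A)\qquad\text{for all }n\geq0.
\end{equation}
The constant $C$ does not depend on $A$ or $z$.
\end{lemma}

\begin{proof}
Let $\tau=\inf\{t\geq u:z+X(t)\in A\}$ and $\sigma(\cdot)=\PP(\tau\leq v,\ z+X(\tau)\in\cdot\,)$. Since $A$ is closed and $X$ is right-continuous, $\sigma$ is carried by $A$ and has the stated mass. Put
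$$
U(x)=\int_0^1\int p_t(x-y)\,\sigma(dy)\,dt.
$$
For Borel $f\geq0$, the strong Markov property and Lemma~\ref{lem:density} give
$$
\int fU\,dx=\EE\left[\int_\tau^{\tau+1}f(z+X(t))\,dt;\ \tau\leq v\right]\leq\int_u^{v+1}\EE f(z+X(t))\,dt\leq C\int f\,dx.
$$
So $U\leq C$ almost everywhere. By Fatou's lemma $U$ is lower semicontinuous, so $U\leq C$ everywhere.

If $y\in T_n(x)$ and $r_{n+1}\leq t\leq r_n$, then $p_t(x-y)\geq\rho r_n^{-H}$ by scaling and \eqref{eq:rho}. Hence
$$
U(x)\geq\sum_{n\geq0}(r_n-r_{n+1})\,\rho r_n^{-H}\sigma(T_n(x)),
$$
which proves \eqref{eq:sigma}. In particular $\sigma(T)\leq Cr_n^{H-1}$ for every $n$-tile $T$. Summing over the tiles that meet $A$ gives \eqref{eq:hit}.
\end{proof}

\section{Hausdorff dimension of multiple points}\label{sec3}

Let $J_1,\dots,J_k$ be disjoint compact intervals in $(0,\infty)$ with rational endpoints and positive lengths, listed from left to right. Let $F_0$ be a closed ball about the origin with integer radius, and define
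$$
F_i=F_{i-1}\cap\overline{X(J_i)},\qquad i=1,\dots,k.
$$
Taking unions over the countably many choices of $F_0,J_1,\dots,J_k$, we have
\begin{equation}\label{eq:cover}
M_k\setminus\{0\}\subset\bigcup\big(F_{k-1}\cap X(J_k)\big)\subset\bigcup F_k.
\end{equation}
The origin is set aside because it is visited at time $0$. If $H>1$, then \eqref{eq:hit} with $A=\{0\}$ and $n\to\infty$ shows that a.s.\ it is never visited again. Since $s\leq0$ implies $H>1$,
\begin{equation}\label{eq:origin}
0\notin M_k\ \text{ a.s.}\qquad\text{if }s\leq0.
\end{equation}

The upper bound in Theorem~\ref{th:dim} comes from the following count.

\begin{proposition}\label{prop:count}
For $0\leq i\leq k$ we have $\EE N_n(F_i)\leq Cr_n^{i(H-1)-H}$, with $C$ independent of $n$. In particular, $\EE N_n(F_k)\leq Cr_n^{-s}$.
\end{proposition}

\begin{proof}
The tiles have uniformly bounded diameters by \eqref{eq:rows}, so comparing volumes gives $N_n(F_0)\leq Cr_n^{-H}$.

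For an $n$-tile $T$, let $T^*$ be the closure of $T$ dilated by the factor $3$ about its center. Then $N_n(T^*)\leq4^d$. If $T$ meets $F_i$, then $T$ meets $F_{i-1}$ and $X(J_i)$ meets $T^*$. Condition on the path up to time $w=\max J_{i-1}$ (with $w=0$ if $i=1$), which determines $F_{i-1}$. By the Markov property and \eqref{eq:hit}, applied with $J=J_i-w$ and $z=X(w)$, the conditional probability that $X(J_i)$ meets $T^*$ is at most $Cr_n^{H-1}$. Summing over $T$ gives $\EE N_n(F_i)\leq Cr_n^{H-1}\EE N_n(F_{i-1})$, and the claim follows.
\end{proof}

The lower bound needs one moment estimate.

\begin{lemma}\label{lem:moment}
Let $0<\gamma<\beta\leq d$ and $g(x)=1+\|x\|^{-\gamma}$. Then
$$
\EE\,g(y+X(t))\leq Ct^{-h(\beta)}\qquad\text{for all }y\in\RR^d,\ 0<t\leq1.
$$
\end{lemma}

\begin{proof}
We claim that for every $\theta\in[0,d]$,
\begin{equation}\label{eq:ball}
\PP(\|y+X(t)\|\leq r)\leq Cr^\theta t^{-h(\theta)},\qquad r>0.
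\end{equation}
This is trivial for $\theta=0$. Suppose $\theta=j$, where $j=d$ or $a_j<a_{j+1}$. Then $B$ is block diagonal with respect to $\RR^j\times\RR^{d-j}$. So the first $j$ coordinates of $X$ form a symmetric operator semistable process whose exponent has trace $H_j=h(j)$. By Lemma~\ref{lem:density} its density is at most $Ct^{-h(j)}$, which gives \eqref{eq:ball}. Between two consecutive values of $\theta$ treated so far, $h$ is affine, and \eqref{eq:ball} is a weighted geometric mean of the two endpoint bounds. This proves the claim. Taking $\theta=\beta$, we obtain
\[
\EE\|y+X(t)\|^{-\gamma}\leq1+\gamma\int_0^1r^{-\gamma-1}\PP(\|y+X(t)\|\leq r)\,dr\leq Ct^{-h(\beta)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dim}, upper bound]
If $\Delta<0$, then $s<0$ and
$$
\PP(F_k\neq\emptyset)\leq\EE N_n(F_k)\leq Cr_n^{-s}\to0.
$$
So $M_k=\emptyset$ a.s., by \eqref{eq:cover} and \eqref{eq:origin}.

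Let $\Delta\geq0$, and fix $j\in\{1,\dots,d\}$ and $0<\varepsilon<a_1$. By Proposition~\ref{prop:count}, Markov's inequality and the Borel--Cantelli lemma, a.s.\ $N_n(F_k)\leq r_n^{-s-\varepsilon}$ for all large $n$. By \eqref{eq:rows}, each $n$-tile lies in a box with sides $Cr_n^{a_i-\varepsilon}$, $i=1,\dots,d$. This box is covered by at most
$$
C\prod_{i\leq j}r_n^{a_i-a_j}=Cr_n^{H_j-ja_j}
$$
cubes of side $r_n^{a_j-\varepsilon}$. These side lengths form a geometric sequence in $n$, so the upper box dimension of $F_k$ is a.s.\ at most
$$
\frac{ja_j-H_j+s+\varepsilon}{a_j-\varepsilon}.
$$
Let $\varepsilon\to0$ along a sequence, minimize over $j$, and use \eqref{eq:cover}. This gives $\dimH M_k\leq\dimP M_k\leq\Delta$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dim}, lower bound]
We may assume $\Delta>0$. Fix $0<\gamma<\beta<\Delta$ and let $g$ be as in Lemma~\ref{lem:moment}. Put $I_j=[2j-1,2j]$ and $I=I_1\times\dots\times I_k$. For $\bt\in I$ write $Y_j=X(t_j)-X(t_1)$. Let $\varphi_m$ be the uniform probability density on the ball of radius $1/m$ about the origin, where $m\geq2/\rho$ is an integer. Define a random measure $\mu_m$ and its energy $W_m$ by
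$$
\mu_m(A)=\int_I\mathbf 1_A(X(t_1))\prod_{j=2}^k\varphi_m(Y_j)\,d\bt,\qquad W_m=\iint g(x'-x)\,\mu_m(dx)\mu_m(dx').
$$

\smallskip
{\it Step 1: the mass.} The vector $(Y_2,\dots,Y_k)$ has density $\prod_{j=2}^kp_{t_j-t_{j-1}}(y_j-y_{j-1})$, where $y_1=0$ and $1\leq t_j-t_{j-1}\leq3$. By \eqref{eq:rho}, this density is at least $\rho^{k-1}$ when all $\|y_j\|\leq1/m$. Hence
\begin{equation}\label{eq:mass}
\EE\,\mu_m(\RR^d)\geq\rho^{k-1}.
\end{equation}

\smallskip
{\it Step 2: the energy.} For $\bt,\bt'\in I$ let $Z_j=X(t_j')-X(t_j)$ and $\delta_j=|t_j'-t_j|$. Then
$$
\EE W_m=\int_I\int_IK(\bt,\bt')\,d\bt\,d\bt',\quad K(\bt,\bt')=\EE\bigg[g(Z_1)\prod_{j=2}^k\varphi_m(Y_j)\,\varphi_m(Y_j+Z_j-Z_1)\bigg].
$$
We may suppose that all $\delta_j>0$. The $Z_j$ are independent, with densities $p_{\delta_j}$.

Condition on all increments of $X$ within each of the intervals $I_1,\dots,I_k$. This fixes the $Z_j$. For $j\geq2$, the difference $Y_j-Y_{j-1}$ is then a fixed vector plus $X(2j-1)-X(2j-2)$, the increment over the gap between $I_{j-1}$ and $I_j$. The gap increments remain independent, with the bounded density $p_1$. So the conditional density of $(Y_2,\dots,Y_k)$ is at most $(\sup p_1)^{k-1}$. Integrating out these variables, and writing $\psi_m$ for the even probability density $\varphi_m*\varphi_m$, we get
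$$
K(\bt,\bt')\leq C\,\EE\bigg[g(Z_1)\prod_{j=2}^k\psi_m(Z_1-Z_j)\bigg]=C\int g(x)\prod_{j=1}^kq_j(x)\,dx,
$$
where $q_1=p_{\delta_1}$ and $q_j=p_{\delta_j}*\psi_m$ for $j\geq2$.

Each $q_j$ is an average of translates of $p_{\delta_j}$. Lemmas~\ref{lem:density} and~\ref{lem:moment} therefore give $q_j\leq C\delta_j^{-H}$ and $\int gq_j\,dx\leq C\delta_j^{-h(\beta)}$, uniformly in $m$. By H\"older's inequality for the measure $g(x)dx$,
$$
K(\bt,\bt')\leq C\prod_{j=1}^k\left(\int g\,q_j^k\,dx\right)^{1/k}\leq C\prod_{j=1}^k|t_j'-t_j|^{-\kappa},\qquad\kappa=\frac{(k-1)H+h(\beta)}{k}.
$$
By \eqref{eq:h} we have $h(\beta)<s$, which means that $\kappa<1$. Hence
\begin{equation}\label{eq:energy}
\sup_m\EE W_m<\infty.
\end{equation}

\smallskip
{\it Step 3: the limit.} Since $g\geq1$, we have $\mu_m(\RR^d)^2\leq W_m$. By \eqref{eq:mass}, \eqref{eq:energy} and the Paley--Zygmund inequality, there is $\eta>0$ such that $\PP(\mu_m(\RR^d)\geq\rho^{k-1}/2)\geq2\eta$ for all $m$. By Markov's inequality, there is $L$ such that $\PP(W_m>L)\leq\eta$ for all $m$. So the event
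$$
G=\left\{\mu_m(\RR^d)\geq\rho^{k-1}/2\ \text{ and }\ W_m\leq L\ \text{ for infinitely many }m\right\}
$$
has probability at least $\eta$.

On $G$, these measures $\mu_m$ have masses at most $\sqrt L$ and are carried by the compact set $\overline{X(I_1)}$. A subsequence thus converges weakly to a finite measure $\mu\neq0$. Since $g$ is lower semicontinuous, $\iint g(x'-x)\mu(dx)\mu(dx')\leq L$. The support of $\mu_m$ lies within distance $1/m$ of each $\overline{X(I_j)}$, so $\mu$ is carried by $\bigcap_j\overline{X(I_j)}$. By Frostman's criterion this set has Hausdorff dimension at least $\gamma$. Each set $\overline{X(I_j)}\setminus X(I_j)$ consists of left limits at jump times, and so is countable. As $\bigcap_jX(I_j)\subset M_k$, we conclude that $\dimH M_k\geq\gamma$ on $G$.

The event $G$ depends only on the path on $[0,2k]$. The paths
$$
\{X(2kl+t)-X(2kl),\ 0\leq t\leq2k\},\qquad l=0,1,2,\dots,
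$$
are independent and identically distributed, so a.s.\ $G$ occurs for at least one of them. A translate of the set of $k$-multiple points of that path lies in $M_k$. Hence $\dimH M_k\geq\gamma$ a.s. Letting $\gamma\uparrow\Delta$ along a sequence completes the proof.
\end{proof}

\section{Existence of $k$-multiple points}\label{sec4}

Theorem~\ref{th:dim} leaves only the case $s=0$ open. So far we have used one term of the series \eqref{eq:sigma} at a time. The whole series gives a criterion for a set to be missed.

\begin{proposition}\label{prop:polar}
Let $A\subset\RR^d$ be compact with $\liminf_{n\to\infty}r_n^{H-1}N_n(A)<\infty$. Then $\PP(z+X(J)\text{ meets }A)=0$ for all $z$ and $J$ as in Lemma~\ref{lem:hit}.
\end{proposition}

\begin{proof}
Assume $A\neq\emptyset$, and let $\sigma$ be the measure of Lemma~\ref{lem:hit}. Integrate \eqref{eq:sigma} against $\sigma(dx)$. With $T$ running over the $n$-tiles that meet $A$, the Cauchy--Schwarz inequality gives
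$$
C\geq\sum_{n\geq0}r_n^{1-H}\sum_T\sigma(T)^2\geq\sigma(A)^2\sum_{n\geq0}\frac1{r_n^{H-1}N_n(A)}.
$$
The terms of the last series do not tend to $0$, so $\sigma(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
Since $\Delta$ and $s$ have the same sign, the cases $s>0$ and $s<0$ follow from Theorem~\ref{th:dim}.

Let $s=0$. Then $(k-1)(H-1)=1$, so Proposition~\ref{prop:count} gives $\EE[r_n^{H-1}N_n(F_{k-1})]\leq C$. By Fatou's lemma, $F_{k-1}$ a.s.\ satisfies the hypothesis of Proposition~\ref{prop:polar}. Condition on the path up to $w=\max J_{k-1}$, and apply that proposition with $A=F_{k-1}$, $z=X(w)$ and $J=J_k-w$. It shows that $F_{k-1}\cap X(J_k)=\emptyset$ a.s. By \eqref{eq:cover} and \eqref{eq:origin}, $M_k=\emptyset$ a.s.

The last assertion of the theorem follows from $H\geq d/2$.
\end{proof}

\begin{remark}\label{re:critical}
Let $B$ be a single Jordan block with eigenvalue $1/\alpha$, $0<\alpha<2$. Symmetric operator stable processes with this exponent exist; for example, take
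$$
\Psi(\xi)=\int_{\|e\|=1}\int_0^\infty\left(1-\cos\langle\xi,r^Be\rangle\right)r^{-2}\,dr\,de.
$$
For such $B$, multiple points are asserted to exist at $s=0$ in \cite[Theorem 2]{LX20} ($d=2$, $k\geq3$) and in \cite[Corollary 6]{LX20} ($d=3$, $k=2$), the latter following \cite[Theorem 7]{LX17}. Theorem~\ref{th:ex} shows that the conditions $\alpha\geq2(k-1)/k$ and $\alpha\geq3/2$ stated there must be strict.

In the plane, the discrepancy comes from the estimate
$$
\Psi(\xi)\asymp|\xi_1|^\alpha+|\xi_2|^\alpha(\log\|\xi\|)^\alpha,\qquad\|\xi\|\to\infty,
$$
which is used in \cite[Section 4]{LX20}. It would imply $\vol\{\Psi\leq R\}=O(R^{2/\alpha}/\log R)$ as $R\to\infty$. But \eqref{eq:Psi} gives exactly $\vol\{\Psi\leq c^n\}=c^{2n/\alpha}\vol\{\Psi\leq1\}$, so the estimate cannot hold.

As a check, Theorem~\ref{th:ex} at $s=0$ agrees with the general criterion from which \cite[Section 4]{LX20} starts. By that criterion, $k$-multiple points exist if and only if
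$$
\int_{(\RR^d)^{k-1}}\frac1{1+\Psi(x_1+\dots+x_{k-1})}\prod_{j=1}^{k-1}\frac{dx_j}{1+\Psi(x_j)}<\infty.
$$
For $n\geq0$, let $Q_n>0$ be the part of this integral over $\{c^n\leq\sum_j\Psi(x_j)<c^{n+1}\}$. The substitution $x_j\mapsto c^{nB^*}x_j$ and \eqref{eq:Psi} give $Q_n\geq c^{n(k-1)H-nk}Q_0=c^{-ns}Q_0$. So the integral diverges at $s=0$, whatever the Jordan form of $B$.
\end{remark}

\end{document}
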